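\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\dv}{\,d\mathrm{vol}}

\title{Dynamics of a space without symmetry in pure cubic $f(R)$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the vacuum theory $f(R)=R+a_2R^2+a_3R^3$ without assuming homogeneity,
isotropy or small initial data. An inequality on past light cones shows that the curvature
seen by an eternal observer with a compact event horizon can converge only to the values
known from Friedmann models, provided that $f_R$ stays away from zero. For $a_2>0>a_3$ the
same inequality gives an explicit upper bound on the duration of inflation, and so limits
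$\eps=\sqrt{|a_3|}/a_2$. Among stages whose causal diamonds have nearly the de Sitter
volume we find the maximal number of e-folds as $\eps\to0$. It is $3\pi/(4\eps)$ if $f_R$
decreases in time, as in Friedmann models of any spatial curvature, and
$3\ln(1/\eps)/(4\eps)$ in general. Thus the homogeneous value is not a bound for all
solutions.
\end{abstract}

\section{Introduction}

Curvature corrections to General Relativity can produce inflation without any matter field.
The standard example is the $R+R^2$ model of Starobinsky \cite{Star}. Its simplest
extension contains a cubic term \cite{Huang,CLP}, and recent microwave background data have
renewed interest in such terms \cite{AAK}.

Petriakova \cite{Pet} proposed to restrict the coefficients of the cubic theory through the
evolution of empty Friedmann--Lema\^itre--Robertson--Walker (FLRW) spaces. Her analysis uses
the shape of the Einstein-frame potential and numerical solutions, and it rests on two points.
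First, the asymptotic curvature is one of the roots $0$, $\pm a_3^{-1/2}$ of the equation
$Rf_R=2f$ \cite{BO}. Second, coefficients that give too little expansion must be rejected.
She closes by asking whether the Universe is homogeneous beyond its visible part.

The homogeneous problem has since been studied further. There are analyses of the initial
conditions with a cubic term \cite{RBM} or positive spatial curvature \cite{MT}, phase
portraits for polynomial $f$ \cite{CS}, and global theorems for quadratic $f$ \cite{ALM}.
The available classical estimates of the duration of inflation, for example
\cite{Huang,ADNTV,AAB}, use a homogeneous background. Work on inhomogeneous spaces has
mostly concerned small perturbations \cite{Ring} or the onset of inflation \cite{EKLS,KS}.
The closest large-data result known to us is that of Wang and Senatore \cite{WS}. They
control the growth of volume, and partly the motion of the inflaton, when the potential
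varies by a factor less than $3/2$ and an isometry group has two-dimensional orbits.
Herderschee and Wall \cite{HW} use the Raychaudhuri equation to bound field excursions by
the amount of expansion, which is the opposite direction to the one needed here.

In this paper both points of \cite{Pet} are treated with no symmetry. Theorem~\ref{T1}
identifies the possible asymptotic values. Theorem~\ref{T2} bounds the duration of inflation.
Theorem~\ref{T3} gives the sharp constants and shows that inhomogeneity can prolong inflation
by an unbounded factor. We borrow three ideas. Focusing on light cones is used as in the
comparison theorems of \cite{CCM,Grant}. The volume of causal diamonds measures closeness to
de Sitter space, as in \cite{GS}. A superlinear differential inequality for an integral of
the solution bounds its lifetime, as in the blow-up theory of wave equations \cite{Kato}.

\section{Basic equations}

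We use the signature $(-+++)$ and $8\pi G=1$; de Sitter space has $R>0$. All solutions are
smooth and satisfy $F\equiv f_R(R)>0$. The vacuum equations are
\begin{equation}\label{field}
FR_{\mu\nu}-\tfrac12fg_{\mu\nu}-\nabla_\mu\nabla_\nu F+g_{\mu\nu}\Box_gF=0 .
\end{equation}
In terms of $\hat g=Fg$ and $u=\ln F$ they imply
\begin{equation}\label{EF}
\hat R_{\mu\nu}=\tfrac32\partial_\mu u\,\partial_\nu u+V\hat g_{\mu\nu},\qquad
\Box u=S,\qquad V=\frac{RF-f}{2F^2},\qquad S=\frac{2f-RF}{3F^2}.
\end{equation}
This step does not require $f_{RR}\ne0$. On a branch with $f_{RR}\neq0$, the quantities
$V$ and $S$ are functions of $u$ with $V_u=\frac32S$, and \eqref{EF} is equivalent to
\eqref{field} \cite{Maeda}. The operator $\Box$ and all times, areas and volumes below refer
to $\hat g$. By \eqref{EF}, $\hat R_{\mu\nu}k^\mu k^\nu\ge0$ for null $k$.

Let $\Sigma$ be a connected smooth spacelike Cauchy surface with future unit normal $n$.
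An \emph{observer} is a smooth future-directed timelike curve $\gamma(t)$, $0\le t\le T$,
parametrized by proper time, with $\gamma(0)\in\Sigma$. It need not be a geodesic. Put
\[
P_t=J^-(\gamma(t))\cap J^+(\Sigma),\qquad K_t=P_t\cap\Sigma,\qquad
D_{s,t}=J^+(\gamma(s))\cap J^-(\gamma(t)).
\]
The compact set $P_t$ is the part of spacetime visible at time $t$. We write $|E|$ for
$3/(4\pi)$ times the four-volume of $E$, and $w(t)=|P_t|$. A dot denotes $d/dt$.

For the cubic theory $2f-RF=R-a_3R^3$. When $a_2>0>a_3$ we set
\[
\eps=\frac{\sqrt{|a_3|}}{a_2},\qquad H^2=\frac1{24a_2},\qquad x=a_2R,\qquad \xi=\eps x .
\]
Then
\begin{equation}\label{cubic}
F=1+2x-3\xi^2,\qquad S=\frac{8H^2x(1+\xi^2)}{F^2},\qquad
V=\frac{12H^2x^2(1-2\eps\xi)}{F^2}.
\end{equation}
The function $F$ has its maximum $F_*=1+x_*$ at $x_*=1/(3\eps^2)$, where $f_{RR}$ changes
sign. For $1\ll x\ll x_*$ the potential has a plateau $V\simeq3H^2$, which ends at $x\sim1$.

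We call an observer \emph{inflating} if $x\ge1$ throughout $P_T$. Its number of e-folds
is defined as $N=HT$. We call it \emph{monotone} if $du(X)\le0$ for every
future-directed causal vector $X$ at points of $P_T$. In an FLRW solution with scale factor
$a$ we have $(a^3\dot u)\dot{}=-a^3S$. So every inflating observer there is monotone if
$\dot u(0)\le0$, and in particular under the condition $\dot R(0)=0$ used in \cite{Pet}.

Which values can $R$ approach, and how large can $N$ be, when no symmetry is present?

\section{Analysis in the Einstein frame}

Without symmetry the equation $\Box u=S$ has no friction term of a definite sign. We
integrate it over $P_t$ and compare the flux through the light cone with the growth of $w$.

For $t>0$ and a unit vector $\omega\perp\dot\gamma(t)$, consider the past-directed null
geodesic
\[
\Phi(t,\omega,\lambda)=\exp_{\gamma(t)}\lambda(\omega-\dot\gamma(t)).
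\]
A smooth orthonormal frame along $\gamma$ identifies the directions $\omega$ with $S^2$,
and $\av{\cdot}$ denotes the mean over $S^2$. Let $\ell(t,\omega)$ be the supremum of those
$\lambda>0$ for which $\Phi\in I^+(\Sigma)\setminus I^-(\gamma(t))$. Let $r^2d\omega$ be the
area element of the sections of the cone, and put
$\rho(t,\omega)=\max_{0\le\lambda\le\ell}r$. A prime denotes $d/d\lambda$.

\begin{lemma}\label{L1}
For every smooth function $\psi$,
\begin{align}
\int_{P_t}\psi\dv&=4\pi\int_0^t\av{\int_0^\ell\psi\,r^2d\lambda}ds,\label{coarea}\\
\int_{P_t}\Box\psi\dv&=4\pi\av{\int_0^\ell\psi'r^2d\lambda}+\int_{K_t}n(\psi).\label{gauss}
\end{align}
The function $r$ is concave on $[0,\ell]$, with $r(0)=0$ and $r'(0)=1$. For almost every $t$,
\begin{equation}\label{iso}
\dot w\ge\av{\rho^3}\ge\av{\rho^2}^{3/2}\ge\bigl(\Area(\partial K_t)/4\pi\bigr)^{3/2},
\end{equation}
where $\Area$ is the two-dimensional Hausdorff measure in $\Sigma$.
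\end{lemma}

\begin{proof}
We use the following standard facts on globally hyperbolic spacetimes \cite{BEE}. The set
$\partial J^-(p)=J^-(p)\setminus I^-(p)$ is an achronal Lipschitz hypersurface. Each of its
points other than $p$ is joined to $p$ by a null geodesic lying in it. A past-directed null
geodesic from $p$ enters $I^-(p)$ after a conjugate point, and also after meeting another such
geodesic.

Hence $r>0$ for $0<\lambda<\ell$, and $\Phi(t,\cdot,\cdot)$ is injective on this set.
Different cones are disjoint, since $J^-(\gamma(s))\subset I^-(\gamma(t))$ for $s<t$. Every
point of $P_t\setminus\Sigma$ lies on the cone of the first $\gamma(s)$ whose causal past
contains it. The endpoints $\lambda=0$ and $\lambda=\ell$ form graphs of measurable functions.
Their images under the smooth map $\Phi$ therefore have measure zero, both in spacetime and in
each cone.

All the $\lambda$-curves are affinely parametrized null geodesics. So the scalar products of
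$\Phi'$ with $\partial_t\Phi$ and $\partial_\omega\Phi$ do not depend on $\lambda$. At
$\lambda=0$ we find $\hat g(\Phi',\partial_t\Phi)=1$ and
$\hat g(\Phi',\partial_\omega\Phi)=0$. The volume element is thus
$r^2dt\,d\lambda\,d\omega$, which proves \eqref{coarea}.

In a splitting $\mathbb R\times\Sigma$ along timelike curves, $P_t$ is the region between
$\Sigma$ and a Lipschitz graph, so the divergence theorem applies. On the cone,
$\nabla\psi=\psi'\,\partial_t\Phi$ modulo tangent vectors, and $\partial_t\Phi$ points
outward. On $\Sigma$, $\nabla\psi=n(\psi)(-n)$ modulo tangent vectors, and $-n$ points
outward. This proves \eqref{gauss}.

The Raychaudhuri equation reads
$2r''/r=-|\text{shear}|^2-\hat R_{\mu\nu}\Phi'^\mu\Phi'^\nu\le0$, and our normalization gives
$r(0)=0$, $r'(0)=1$. So $r$ first increases to $\rho$, with $r'\le1$, and does not increase
afterwards. Therefore $3\int r^2d\lambda\ge3\int r^2(r')_+d\lambda=\rho^3$. With
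\eqref{coarea} this gives the first inequality in \eqref{iso}. The second is Jensen's.

Finally, sending $\omega$ to the intersection of its geodesic with $\Sigma$ defines a smooth
map. Every point of $\partial K_t$ is the image of some $\omega$ for which the intersection
occurs at $\lambda=\ell$. The Jacobian there is $r(\ell)^2\le\rho^2$, and the area formula
gives the last inequality.
\end{proof}

The next lemma is the main inequality. We write $\ln_+y=\ln\max\{1,y\}$.

\begin{lemma}\label{L2}
Let $c>0$, $\alpha\ge0$, $q\ge0$ and $\beta\in\{0,1\}$. For a smooth function $\psi$ put
\[
y=-\frac{\Box\psi}{c},\qquad Y(t)=\frac3{4\pi}\int_{P_t}y\dv .
\]
Suppose that $0\le\psi\le\alpha+\beta\ln_+y$ on $P_T$, that $y\ge0$ there if $\beta=1$, and
that $-\int_{K_t}n(\psi)\le4\pi q$ for all $t\le T$. Then for almost every $t\le T$
\begin{equation}\label{main}
\frac c3\,Y\le\alpha\,\dot w^{2/3}+\beta\,\dot Y^{1/2}\dot w^{1/6}+q ,
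\end{equation}
the middle term being absent if $\beta=0$.
\end{lemma}

\begin{proof}
Integrate by parts on each generator. Since $\psi\ge0$,
\[
-\int_0^\ell\psi'r^2d\lambda\le\int_0^\ell2\psi\,r\,(r')_+\,d\lambda .
\]
Now use $\ln_+y\le(2/e)\sqrt y$, the Cauchy--Schwarz inequality and
$\int(r')_+^2d\lambda\le\rho$. The right side is at most
\[
\alpha\rho^2+\frac{4\beta}e\Bigl(\int_0^\ell y\,r^2d\lambda\Bigr)^{1/2}\rho^{1/2}.
\]
Average over $\omega$ and apply Cauchy--Schwarz again. By Lemma~\ref{L1},
$\av{\rho^2}\le\dot w^{2/3}$, $\av\rho\le\dot w^{1/3}$ and
$\av{\int yr^2d\lambda}=\dot Y/3$. Since $4/(e\sqrt3)<1$, \eqref{gauss} gives \eqref{main}.
\end{proof}

We first apply this to an eternal observer, $T=\infty$. Let $P=\bigcup_tP_t$ and
$K=\bigcup_tK_t$. Let $R_-$ and $R_+$ be the lower and upper limits of $R$ along sequences in
$P$ that leave every compact set of spacetime.

\begin{theorem}\label{T1}
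Let $f$ be any smooth function on $\mathbb R$. Suppose that $K$ is relatively compact in
$\Sigma$, as it is when $\Sigma$ is closed. Suppose that $R$ is bounded and $\inf F>0$ on $P$.
Suppose also that $P$ has infinite volume; this is automatic if $K$ is not dense in $\Sigma$.
Then
\begin{equation}\label{sumrule}
\frac1{\mathrm{vol}(P_t)}\int_{P_t}\frac{2f-RF}{F^2}\dv\longrightarrow0
\end{equation}
as $t\to\infty$ outside a set of finite measure, and $[R_-,R_+]$ contains a root of $RF=2f$.

In the cubic theory, $R_-\le0\le R_+$ if $a_3\le0$. If $a_3>0$ and $R$ converges, its limit
is $0$ or $\pm a_3^{-1/2}$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{L2} with $\beta=0$ and $c=1$ to $\psi=\sup_Pu-u$ and to $\psi=u-\inf_Pu$.
We may take $\alpha=\sup_Pu-\inf_Pu$, and $q$ is finite because $K$ is relatively compact.
The mean of $S$ over $P_t$ is then at most
\[
3\alpha\bigl(\dot w\,w^{-3/2}\bigr)^{2/3}+3q/w
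\]
in absolute value. The nonnegative function $\dot w\,w^{-3/2}$ is integrable on $[1,\infty)$,
so it tends to zero outside a set of finite measure. Since $w\to\infty$, \eqref{sumrule}
follows.

If $[R_-,R_+]$ contained no root, then outside a compact set $S$ would have one sign on $P$
and be bounded away from zero. This contradicts \eqref{sumrule}.

It remains to show that $w\to\infty$ when $K$ is not dense. For $t\ge1$ the set $K_t$
contains one fixed ball and misses another. Move a ball of small fixed radius along a fixed
path between the two. At some position $K_t$ fills exactly half of it. The relative
isoperimetric inequality holds uniformly in these balls, so $\Area(\partial K_t)$ has a
positive lower bound independent of $t$. By \eqref{iso}, so has $\dot w$.
\end{proof}

From now on $f$ is cubic with $a_2>0>a_3$. Then $S>0$ for all $R>0$, and \eqref{main} limits
the time that can be spent on the plateau.

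\begin{theorem}\label{T2}
Let $\gamma$ be an inflating observer. Suppose that, for some $\rho_0>0$ and $q\ge0$,
\[
\Area(\partial K_t)\ge4\pi\rho_0^2\quad(t_0\le t\le T),\qquad
\int_{K_t}n(u)\le4\pi q\quad(0\le t\le T).
\]
Then, with $L=\ln_+(1/(2\eps))$,
\begin{equation}\label{bound}
N-Ht_0\le\frac{2+5\eps}{8\eps}\left[\frac{9(1+L)}{H\rho_0}+\frac{3q}{H\rho_0^3}\right].
\end{equation}
If the observer is monotone, then also
\begin{equation}\label{boundmon}
N-Ht_0\le\frac{81}{4\eps H\rho_0}.
\end{equation}
\end{theorem}

\begin{proof}
On $P_T$ we have $0<F\le1+2x\le3x$, and
\[
(2+5\eps)\,x(1+\xi^2)\ge4\eps x^2+5\eps x\ge\eps F^2 .
\]
Choose
\begin{equation}\label{choice}
\psi=\ln\frac{F_*}F,\qquad c=\frac{8\eps H^2}{2+5\eps},\qquad\alpha=L,\qquad\beta=1 .
\end{equation}
Then $\psi\ge0$, and $y=S/c\ge1$ by \eqref{cubic}. Also $S\ge8H^2/(3F)$, so
\[
e^\psi\le\frac{3F_*c}{8H^2}\,y=\frac{1+3\eps^2}{\eps(2+5\eps)}\,y\le e^Ly .
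\]
Thus Lemma~\ref{L2} applies. Since $y\ge1$, we have $\dot Y\ge\dot w$. Put
$A=3(\alpha+1)/c$. By \eqref{iso} and \eqref{main}, for almost every $t\ge t_0$,
\[
\dot Y\ge\max\Bigl\{\rho_0^3,\ A^{-3/2}(Y-3q/c)_+^{3/2}\Bigr\}.
\]
The function $Y$ is nonnegative and absolutely continuous. Integrating the reciprocal of the
right side over $0\le Y<\infty$ gives
\begin{equation}\label{life}
T-t_0\le\frac{3q}{c\rho_0^3}+\frac A{\rho_0}+\frac{2A}{\rho_0},
\end{equation}
which is \eqref{bound}.

In the monotone case $\hat g(\nabla u,\nabla u)\le0$ and $n(u)\le0$. Put
$\zeta=\eps F/3\le\xi$ and $\psi=\ln(1+1/\zeta)$. Then $\psi_u=-1/(1+\zeta)$ and
$\psi_{uu}>0$, so
\[
-\Box\psi\ge\frac S{1+\zeta}\ge\frac{8\eps H^2}9\,\frac{1+\zeta^2}{\zeta(1+\zeta)}
\ge\frac{4\eps H^2}9\,e^\psi .
\]
Hence \eqref{life} holds with $c=4\eps H^2/9$ and $\alpha=q=0$. This is \eqref{boundmon}.
\end{proof}

The constants $q$ and $\rho_0$ can be read off from the initial surface. If $n(R)=0$, as in
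\cite{Pet}, then $q=0$. Suppose that $\Sigma=\mathbb R^3$ carries any metric not smaller than
the Euclidean one, and that $K_{t_0}$ contains a Euclidean ball of radius $\rho_0$. Radial
projection maps $\partial K_t$ onto the boundary of that ball without increasing distances,
so the area hypothesis holds.

The area hypothesis also holds, with some $\rho_0>0$, on the universal cover of any closed
$\Sigma$ with infinite fundamental group. That cover is noncompact and has bounded geometry,
so the moving ball in the proof of Theorem~\ref{T1} applies. Consequently no data with
$n(R)=0$ on such a space, however inhomogeneous, allow an observer to inflate forever.

\section{Sharp results}

We now determine the largest possible $N$ for small $\eps$. A constant rescaling of the metric
sets $H=1$. In de Sitter space $|D_{s,t}|=t-s+O(1)$ along a geodesic. Accordingly, for
$0<\eta<1$ we call an inflating observer \emph{$\eta$-de Sitter} if $n(u)\le0$ on $K_T$ and
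\begin{equation}\label{dS}
w(T)\le(1+\eta)T,\qquad|D_{s,t}|\ge t-s-\eta T\quad(0\le s<t\le T).
\end{equation}
Condition \eqref{dS} concerns volumes only. The metric and the field need not be pointwise
close to any model.

\begin{theorem}\label{T3}
As $\eps\to0$, the supremum of $N$ is
\begin{itemize}
\item[(a)] $(\frac34+o(1))\,\eps^{-1}\ln(1/\eps)$ over all $\eta$-de Sitter observers in all
solutions;
\item[(b)] $(\frac34+o(1))\,\eps^{-1}\pi$ over all monotone $\eta$-de Sitter observers in all
solutions;
\item[(c)] $(\frac34+o(1))\,\eps^{-1}\pi$ over all inflating comoving observers in FLRW
solutions, with $\Sigma$ homogeneous and $\dot u(0)\le0$. This holds separately for each
spatial curvature $k=0,\pm1$, and \eqref{dS} is not assumed.
\end{itemize}
In (a) and (b) the error satisfies $\lim_{\eta\to0}\limsup_{\eps\to0}|o(1)|=0$.
\end{theorem}

The number $3\pi/(4\eps)$ is the limiting value of the slow-roll integral in
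\cite[Eq.~(40)]{Huang}. Parts (b) and (c) prove that it is a maximum, with no slow-roll
assumption. We begin with the upper bounds and then construct solutions that attain them.

\begin{lemma}\label{L3}
Let $\gamma$ be $\eta$-de Sitter and $0\le s<t\le T$. Let $\psi$ satisfy the hypotheses of
Lemma~\ref{L2} on $P_t$ with $q=0$. Suppose that $y\ge0$ on $P_t$ and $y\ge1$ on $D_{s,t}$.
Then
\[
t-s\le2\sqrt\eta\,T+\frac{3\kappa^2}c\bigl(\alpha+\beta\eta^{-1/4}\bigr),\qquad
\kappa^3=1+3\sqrt\eta .
\]
\end{lemma}

\begin{proof}
For $0\le\tau\le T$ we have $D_{0,\tau}\subset P_\tau$, while $P_\tau$ and $D_{\tau,T}$ share
only one point. So \eqref{dS} gives $\tau-\eta T\le w(\tau)\le\tau+2\eta T$.

Put $d=\sqrt\eta\,T$ and $X=t-s-2d$. We may assume $X>0$. On $[t-d,t]$ we have
$Y\ge|D_{s,t-d}|\ge X$, and the mean of $\dot w$ is at most $\kappa^3$. Divide \eqref{main} by
$Y$ and integrate over this interval. H\"older's inequality gives
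\[
\frac{cd}3\le\frac{\alpha\kappa^2d}X
+\beta\Bigl(\int\frac{\dot Y}{Y^2}\Bigr)^{1/2}\Bigl(\int\dot w^{1/3}\Bigr)^{1/2}
\le\frac{\alpha\kappa^2d}X+\beta\Bigl(\frac{\kappa d}X\Bigr)^{1/2}.
\]
Multiply by $X/d$ and use $X/d\le\eta^{-1/2}$ in the last term.
\end{proof}

It is convenient to shift the field to $v=u-\ln(2/\eps)$, so that $\eps F=2e^v$. For an
inflating observer $x\ge\max\{1,(F-1)/2\}\ge F/3$ on $P_T$. Replacing $x$ by this maximum in
the numerator of $S$ gives, for either sign of $f_{RR}$,
\begin{equation}\label{sigma}
S\ge\eps\,\sigma_\eps(v),\qquad
\sigma_\eps(v)\ge\tfrac43e^{-v}+\tfrac{16}{27}e^v\ge\tfrac12e^{|v|},\qquad
\sigma_\eps(v)\to4\cosh v .
\end{equation}
The convergence as $\eps\to0$ is uniform on bounded sets. On the branch $f_{RR}>0$,
formulas \eqref{cubic} read
\begin{equation}\label{branch}
2e^v=\eps+2\xi-3\eps\xi^2,\qquad S=2\eps\xi(1+\xi^2)e^{-2v},\qquad
V=3\xi^2(1-2\eps\xi)e^{-2v}.
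\end{equation}
Here $\xi$ is analytic in $(v,\eps)$ near $\eps=0$. So $S/\eps\to4\cosh v$ and $V\to3$ on
bounded sets of $v$, together with all derivatives.

\paragraph{Upper bound in (a).}
Apply Lemma~\ref{L3} with $s=0$, $t=T$ and the choice \eqref{choice}:
\[
(1-2\sqrt\eta)\,N\le\frac{3\kappa^2(2+5\eps)}{8\eps}\bigl(L+\eta^{-1/4}\bigr).
\]
Multiply by $\eps/\ln(1/\eps)$, let $\eps\to0$, and then let $\eta\to0$.

\paragraph{Upper bound in (b).}
The function $\nu(t)=v(\gamma(t))$ is nonincreasing. Monotonicity gives $v\ge\nu(t)$ on $P_t$
and $\nu(t)\le v\le\nu(s)$ on $D_{s,t}$. It also gives $-\Box\psi\ge-\psi_vS\ge0$ and
$n(\psi)\ge0$ for every convex nonincreasing function $\psi(v)$.

Put $b=\ln(1/\eta)$. Divide $[-b,b]$ into $m=\lceil\eta^{-1/4}\rceil$ intervals
$[v_j-\theta,v_j]$ of length $\theta=2b/m$, and let $\sigma_j$ be the minimum of
$\sigma_\eps$ on the $j$th interval. For $\delta>0$ choose a smooth convex nondecreasing
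function $\chi\ge0$ with $\chi(z)=z+\delta$ for $z\ge0$. The times at which $\nu$ lies in one
of the ranges below form an interval $[s,t]$, possibly empty. By \eqref{sigma},
Lemma~\ref{L3} applies to it with the following data.
\[
\begin{array}{c|c|c|c|c}
\text{range of }\nu&\psi&c&\alpha&\beta\\ \hline
{[b,\infty)}&e^{-v}&\eps/2&\eta&0\\
{[v_j-\theta,v_j]}&\chi(v_j-v)&\eps\sigma_j&\theta+\delta&0\\
{(-\infty,-b]}&\chi(-b-v)&\eps/(2\eta)&\delta&1
\end{array}
\]
In the last row we used that $y\ge e^{-b-v}$ where $v\le-b$, and that $\psi\le\delta$
elsewhere. Add the $m+2$ estimates and let $\delta\to0$:
\[
\bigl(1-2(m+2)\sqrt\eta\bigr)\,\eps N\le
3\kappa^2\Bigl(\sum_j\frac\theta{\sigma_j}+2\eta+2\eta^{3/4}\Bigr).
\]
As $\eps\to0$ the sum tends to an upper Riemann sum of $1/(4\cosh v)$. This function has
integral $\pi/4$ and total variation $1/2$, so the limit is at most $\pi/4+\theta/2$.
Finally, $\theta\to0$ and $m\sqrt\eta\to0$ as $\eta\to0$.

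\paragraph{Upper bound in (c).}
With $h=\dot a/a$, the FLRW equations for $\hat g$ are
\begin{equation}\label{FLRW}
\ddot v+3h\dot v=-S,\qquad\dot h+h^2=\tfrac13V-\tfrac12\dot v^2,\qquad
3h^2+3k/a^2=V+\tfrac34\dot v^2 .
\end{equation}
We know that $\dot v\le0$. Suppose that $S\ge c>0$ and $h\le\bar h$, with $\bar h>0$, during a
time $\tau$. By the first equation, $v$ falls during that time by an amount
\[
\theta\ge\frac c{3\bar h}\int_0^\tau\bigl(1-e^{-3\bar ht}\bigr)dt
\ge\frac{c\tau^2}{2+3\bar h\tau}.
\]
It follows that
\begin{equation}\label{step}
\tau\le3\bar h\theta/c+(2\theta/c)^{1/2}.
\end{equation}
By the second equation, if $V\le3h_1^2$ for $t\ge t_1$, then
$h\le h_1\coth\bigl(h_1(t-t_1)\bigr)$. Since $dV=\frac32S\,du$, the largest value of $V$ for
$x\ge1$ is $V(x_*)=4x_*^2/F_*^2<4$. So $h\le2$ for $t\ge1$.

Fix $b>0$. Applying \eqref{step} and \eqref{sigma} to unit intervals of $v$, we find that the
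time spent in $|v|\ge b$ is $O(e^{-b}\eps^{-1}+\eps^{-1/2})$.

For $|v|\le b$ we have $V\le3+o(1)$. If $f_{RR}>0$ this follows from \eqref{branch}. On the
other branch $\eps\xi\to2/3$, so $V<0$. Hence $h\le1+o(1)$ once a time $\eps^{-1/2}$ has been
spent in this range. Apply \eqref{step} to a fixed partition of $[-b,b]$ and let $\eps\to0$.
Then refine the partition and let $b\to\infty$. This gives
\[
\limsup_{\eps\to0}\eps N\le3\int_{-\infty}^\infty\frac{dv}{4\cosh v}=\frac{3\pi}4 ,
\]
uniformly in the initial data and in $k$.

\paragraph{Lower bounds in (b) and (c).}
Fix $b>0$ and take $k=0$ and $f_{RR}>0$. Start from $v=b$, $\dot v=0$, $h>0$, and stop at
$v=-b$. The third equation in \eqref{FLRW} gives $h\ge1-o(1)$. The first then gives
$\dot v\le0$ and $\dot v=O(\eps)$, and so $h=1+o(1)$. Integrate the identity
$1=-(\ddot v+3h\dot v)/S$ in time. After integration by parts the term containing $\ddot v$
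contributes $O(1)$. So $v=-b$ is reached, at a time $T$ with
\[
\eps T\longrightarrow3\int_{-b}^b\frac{dv}{4\cosh v}.
\]

The section of $P_T$ at any time is a Euclidean ball of radius at most $1/\min h$. Put
$\bar h=\max h$. The section of $D_{s,t}$ at time $\tau$ is a ball of radius at least
$(1-e^{-\bar h\min\{\tau-s,\,t-\tau\}})/\bar h$. Hence $w(T)\le(1+o(1))T$ and
$|D_{s,t}|\ge(1-o(1))(t-s)-O(1)$. For any fixed $\eta$, \eqref{dS} therefore holds when $\eps$
is small.

Letting $b\to\infty$ proves the lower bound in (b), and in (c) for $k=0$. The cases $k=\pm1$
follow from continuous dependence on $k/a(0)^2$, on taking $a(0)$ large.

\paragraph{Lower bound in (a).}
We construct a solution in which the observer stays at $v=0$, the flattest part of the
plateau. The field then grows logarithmically towards the would-be horizon, a behaviour of
static scalars familiar from no-hair theorems. We must follow this growth, with its back
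reaction, up to
\[
v_*=\ln(\eps F_*/2)=\ln(1/\eps)+O(1).
\]
We work on the branch $f_{RR}>0$ with small $\eps$. For $0\le v<v_*$ we have $1\le x\le F$,
so $\xi\le2e^v$. By \eqref{branch} and the bound on $V$ found above,
\begin{equation}\label{Sup}
0<V<4,\qquad0<S\le20\eps e^v .
\end{equation}

Let $\hat g=-B\,d\tau^2+d\lambda^2/B+r^2d\Omega^2$, where $B$, $r$ and $v$ depend only on
$\lambda$. Equations \eqref{EF} become
\begin{equation}\label{static}
(Br^2v')'=r^2S,\qquad(r^2B')'=-2r^2V,\qquad r''=-\tfrac34v'^2r,
\end{equation}
together with the angular equation $E\equiv1-(Brr')'-r^2V=0$. We impose $r=v=0$ and $r'=B=1$
at $\lambda=0$.

Integrated from the centre, \eqref{static} is a contraction for holomorphic functions on a
small disc, with $r/\lambda$ and $B$ even and $v'$ odd. So there is a solution with a smooth
centre, and it depends continuously on $\eps\ge0$. Equations \eqref{static} and
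$V_v=\frac32S$ give $E'=0$. Since $E(0)=0$, the angular equation holds too.

Introduce $z=\int_0^\lambda d\lambda/B$, $Q=r^2v_z$ and $Z=-r^2(\ln B)_z$. Then
\begin{equation}\label{zsys}
Q_z=Br^2S,\qquad Z_z=2Br^2V,\qquad(r_z/B)_z=-\tfrac34v_z^2\,r/B .
\end{equation}
In particular $Q$, $Z$ and $v$ increase, and $r_z/B\le1$. Fix a large $z_0$. As $\eps\to0$,
the solution converges on $[0,z_0]$ to de Sitter space:
\[
v\to0,\quad r\to\tanh z,\quad r_z/B\to1,\quad B\to\cosh^{-2}z,\quad
Z\to2\tanh^3z,\quad Q/\eps\to\tfrac43\tanh^3z .
\]
Below, $o(1)$ refers to $\eps\to0$ followed by $z_0\to\infty$, and $C$ is an absolute constant.

Consider an interval $[z_0,z_1]$, with $z_1\le\eps^{-3/2}$, on which $v<v_*$ and
\begin{equation}\label{boot}
\tfrac12\le r\le2,\qquad Q\le2\eps .
\end{equation}
On it $Z\ge1$, so $(\ln B)_z\le-\frac14$. Also $0\le v_z\le8\eps$, so
$v\le1+8\eps(z-z_0)$. By \eqref{Sup} and \eqref{zsys},
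\[
0\le Q(z)-Q(z_0)\le C\eps B(z_0)\int_0^\infty e^{-(1/4-8\eps)s}ds,
\]
\[
B(z)\ge r_z(z)\ge-C\eps^2\int_{z_0}^z\frac{B(z)}{B(s)}\,ds\ge-4C\eps^2 .
\]
The second line gives $-4C\eps^{1/2}\le r(z)-r(z_0)\le4B(z_0)$. Therefore
\begin{equation}\label{improved}
r=1+o(1),\qquad Q=\bigl(\tfrac43+o(1)\bigr)\eps,\qquad v_z=\bigl(\tfrac43+o(1)\bigr)\eps
\end{equation}
uniformly on $[z_0,z_1]$, which strictly improves \eqref{boot}.

The unknowns $r$, $r_z$, $\ln B$, $Z$, $v$ and $Q$ stay bounded on bounded intervals. So the
solution continues, and obeys \eqref{improved}, until $v=v_*$ or $z=\eps^{-3/2}$. By
\eqref{improved} the former happens first, at
\[
z_*=\bigl(\tfrac34+o(1)\bigr)\,\eps^{-1}\ln(1/\eps).
\]

Causal curves satisfy $|dz|\le|d\tau|$. The region $|\tau|+z<z_*$ is thus a smooth globally
hyperbolic spacetime with Cauchy surface $\Sigma=\{\tau=0\}$, and $g=e^{-u}\hat g$ solves
\eqref{field} there. On $\Sigma$ we have $n(R)=0$. The central observer is inflating for
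$T=z_*-1$. Since $3\int_0^{z_0}Br^2dz=1+o(1)$ and $\int_{z_0}^{z_*}Br^2dz=o(1)$,
\begin{align*}
w(T)&=3\int_0^T(T-z)Br^2dz\le(1+o(1))\,T,\\
|D_{s,t}|&=3\int_0^{(t-s)/2}(t-s-2z)Br^2dz\ge(1-o(1))(t-s-2z_0)_+ .
\end{align*}
So \eqref{dS} holds for any fixed $\eta$, if $z_0$ is large and $\eps$ is small. This completes
the proof of Theorem~\ref{T3}.\qed

\medskip
In the last example $q=0$ and $\Area(\partial K_t)=4\pi(1+o(1))$ for $t\ge z_0$. The right
side of \eqref{bound} is then $(\frac94+o(1))\eps^{-1}\ln(1/\eps)$. Hence \eqref{bound}, which
does not assume \eqref{dS}, cannot be improved by more than a factor of $3$ as $\eps\to0$.

\section{Discussion}

Both points of \cite{Pet} have counterparts without symmetry. Under the hypotheses of
Theorem~\ref{T1}, inhomogeneity creates no new asymptotic value of the curvature. The
requirement of enough expansion still limits the coefficients. For example, let $q=0$ and
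$\rho_0\ge H^{-1}$. The right side of \eqref{bound} decreases with $\eps$ and is less than $60$
at $\eps=0.12$. So $60$ e-folds after $t_0$ are possible with $a_2>0>a_3$ only if
\[
|a_3|<0.0144\,a_2^2 .
\]
Limits from the perturbation spectrum \cite{Huang,AAK} are numerically stronger, but they
presuppose a homogeneous slow-roll background. This one does not.

The homogeneous maximum $3\pi/(4\eps)$ is the same for all three signs of the spatial
curvature. The differences between the three geometries found in \cite{Pet} therefore concern
particular initial data, and do not affect the attainable maximum at leading order. Under
\eqref{dS} the same maximum governs all inhomogeneous solutions in which $f_R$ decreases in
time. Without monotonicity it can be exceeded by the factor $\pi^{-1}\ln(1/\eps)$, and
asymptotically by no more.

These results are classical and have definite limits. Theorem~\ref{T1} does not assert that
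$R$ converges. Theorem~\ref{T2} says that, by the stated time, either the world line has ended
or $R$ has fallen below $1/a_2$ somewhere in its past; this need not happen on the world line
itself. The solutions attaining the logarithmic value are special. Their initial surface is an
open ball, and $f_{RR}\to0$ at its rim, outside the region visible to the observer. Whether
the logarithm can also occur for data on a closed space remains open.

\end{document}
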